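\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tX}{\widetilde X}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hg}{\widehat g}
\newcommand{\hA}{\widehat A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\uw}{\underline w}

\title{Joint asymptotics for partially linear smoothing spline models\\ over the whole range of smoothing}
\author{Claude}
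\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study penalized (quasi-)likelihood estimation in a generalized partially linear model, with a roughness penalty of order $m$ and bandwidth $h=\lambda^{1/(2m)}$. Cheng and Shang (2015) showed that the Euclidean estimator and the pointwise functional estimator are asymptotically Gaussian and independent. They assumed a smooth least favorable direction, and their rate conditions force $m\ge2$ and $nh^{5-1/(2m)}\to\infty$. We prove the joint limit, centered at the population maximizer, for every $m\ge1$, with no smoothness of that direction, whenever $h\to0$ and $nh^2\to\infty$. Under tail conditions satisfied by the Gaussian, gamma, Poisson and logistic models, it extends to the whole range $nh\to\infty$ after a deterministic shift of the Euclidean estimator. We find the leading term $\beta/(nh)$ of the shift, and show that $\beta\ne0$ in every logistic model with a nonzero coefficient. The threshold $nh^2\to\infty$ is therefore sharp. At the optimal bandwidth, the Euclidean estimator is centered at the truth when the least favorable direction belongs to the Besov space $B^{1/2}_{2,\infty}$. For least squares this condition is also necessary.
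\end{abstract}

\section{Introduction}

A regression model is semi-nonparametric when inference is wanted for a finite-dimensional parameter and an unknown function together. The standard example is the generalized partially linear model, in which the mean of $Y$ given $(X,Z)$ is a known function of $X^T\theta_0+g_0(Z)$. It is commonly fitted by maximizing a likelihood or quasi-likelihood with the penalty $\frac\lambda2\int(g^{(m)})^2$. The quantity $h=\lambda^{1/(2m)}$ acts as a bandwidth, and the least one can ask of it is that $h\to0$ and $nh\to\infty$.

Mammen and van de Geer \cite{MG} obtained the limit law of the Euclidean estimator $\hth$. Shang and Cheng \cite{SC} obtained the pointwise limit law of the functional estimator $\hg$ in a model without $\theta$. Cheng and Shang \cite{CS} then showed that $\hth$ and $\hg(z_0)$ are jointly Gaussian and independent in the limit. Their Theorem 3.1 assumes uniformly bounded eigenfunctions and more than half a derivative of the least favorable direction $G$. Its rate conditions imply $m>1+\sqrt3/2$ and $nh^{5-1/(2m)}\to\infty$. Zhao, Cheng and Liu \cite{ZCL} proved a version for kernel ridge regression, which for splines requires at least $m>1$ and $nh^3\to\infty$. Chao, Volgushev and Cheng \cite{CVC} proved one for series quantile regression, with $o(n^{1/4})$ B-splines. Related results on functional estimators include \cite{EL,TZ,CL}. We know of no joint limit theorem for the estimator of \cite{CS} in a wider range than theirs, outside least squares.

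In this paper, we prove the joint limit theorem for all $m\ge1$ and $nh^2\to\infty$ under a subset of the assumptions of \cite{CS}. Neither eigenfunctions nor smoothness of $G$ are needed. Under one further assumption on tails, which holds in all the examples of \cite{CS}, we prove it whenever $h\to0$ and $nh\to\infty$, with no logarithmic loss. In this larger range the center of $\hth$ moves by $\{\beta+o(1)\}/(nh)$ for an explicit vector $\beta$. The shift can be much larger than $n^{-1/2}$, but the fluctuation around the shifted center keeps its usual limit law.

We next show that these conditions are sharp. The requirement $nh\to\infty$ cannot be dropped in general. In logistic regression with $\theta_0\ne0$, the shift is negligible if and only if $nh^2\to\infty$. The shift is an incidental parameter bias, of the kind known from panel data \cite{NS,HN} and from estimation with many covariates \cite{CJM}; see \cite{CJN} for the linear case and \cite{ZMCHG} for recent work on semiparametric bias correction. There is also a smoothing bias in $\hth$, first noticed by Rice \cite{Rice}. For least squares at the optimal bandwidth, we determine exactly the functions $G$ for which it is negligible. They include all functions of bounded variation.

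The proofs replace the global remainder bounds of \cite{SC,CS} by local ones. This is needed because, when $nh$ grows slowly, the fit may be far from the truth on some short intervals. We control it by an induction over dyadic scales, using Widman's hole-filling argument \cite{Wid} and the idea of large-scale regularity from homogenization \cite{AL,AS}. We then linearize the profile score around its own expectation by the Efron--Stein inequality \cite{ES}, which avoids expanding the bias to all orders.

Section~\ref{sec:prel} gives the assumptions and a joint Bahadur representation. Section~\ref{sec:limit} contains the joint limit theorem and its consequences. Section~\ref{sec:ex} treats examples, and Section~\ref{sec:fut} lists what remains open. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and model assumptions}

Let $T_i=(Y_i,X_i,Z_i)$, $i\le n$, be i.i.d.\ copies of $T=(Y,X,Z)$, with $U=(X,Z)\in[0,1]^p\times[0,1]$. The density $\pi_Z$ of $Z$ is bounded away from zero and infinity. We write $P_n\phi$ and $P\phi$ for the empirical and population means of a function of $T$.

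Fix an integer $m\ge1$. Let $H^m$ be either the $L_2$ Sobolev space of order $m$ on $[0,1]$ or its periodic subspace. In the periodic case, distances and translations are taken modulo one. We identify $f=(\theta,g)\in\mathbb R^p\times H^m$ with the function $x^T\theta+g(z)$, and denote the true value by $f_0=(\theta_0,g_0)$. Given a criterion $\ell(y;a)$, the estimator $(\hth,\hg)$ maximizes
\begin{equation}\label{crit}
\ell_{n,\lambda}(\theta,g)=P_n\,\ell(Y;X^T\theta+g(Z))-\frac\lambda2J(g,g),\qquad J(g,v)=\int_0^1g^{(m)}v^{(m)},
\end{equation}
where $\lambda=h^{2m}$ is deterministic.

Denote the derivatives of $\ell$ in $a$ by $\dot\ell,\ddot\ell,\ell'''$, and put
\[
\epsilon=\dot\ell(Y;f_0(U)),\quad w_0=-\ddot\ell(Y;f_0(U)),\quad \ell_3=\ell'''(Y;f_0(U)),\quad I(U)=E(w_0|U).
\]
Let $B(z)=E\{I(U)|Z=z\}$ and $\omega=B\pi_Z$. The least favorable direction is $G(Z)=E\{I(U)X|Z\}/B(Z)$, which is bounded. Put $\tX=X-G(Z)$ and $\Omega=E\{I(U)\tX\tX^T\}$.

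\begin{assumption}\label{A1}
(a) The function $\ell(y;\cdot)$ is concave and three times continuously differentiable on $\mathbb R$. For some bounded open interval $\mathcal I$ containing the range of $f_0$, the envelope
\[
F=1+\sup_{a\in\mathcal I}\{|\dot\ell(Y;a)|+|\ddot\ell(Y;a)|+|\ell'''(Y;a)|\}
\]
satisfies $E(F^2|U)\le C$ a.s.

(b) Almost surely, $E(\epsilon|U)=0$ and $E(\epsilon^2|U)=I(U)\ge c>0$. Also $E\epsilon^4<\infty$.

(c) The matrix $\Omega$ is positive definite.
\end{assumption}

Assumption~\ref{A1} follows from Assumptions A1 and A3 of \cite{CS}. The next assumption is needed only when $nh^2\not\to\infty$.

\begin{assumption}\label{A2}
(a) For every $q$, $E(F^q|U)\le C_q$ a.s.

(b) Almost surely, $|\ddot\ell(Y;a)|\le C\{F+|\dot\ell(Y;a)|\}$ for all $a\in\mathbb R$.
\end{assumption}

We consider two cases:
\begin{itemize}
\item[(I)] Assumption~\ref{A1} holds, $h\to0$ and $nh^2\to\infty$.
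\item[(II)] Assumptions~\ref{A1} and~\ref{A2} hold, $h\to0$ and $nh\to\infty$.
\end{itemize}

\subsection{The reproducing kernel and the population maximizer}

As in \cite{CS}, let $V(g,v)=\int gv\,\omega$, and give $H^m$ the inner product $\langle g,v\rangle_1=V(g,v)+\lambda J(g,v)$. Let $K_z=K(z,\cdot)$ be its reproducing kernel. Define $A=(A_1,\dots,A_p)^T$ and $W_\lambda g$ by
\[
\langle A,v\rangle_1=V(G,v),\qquad\langle W_\lambda g,v\rangle_1=\lambda J(g,v)\qquad(v\in H^m).
\]
Put $\sigma_h^2(z)=hV(K_z,K_z)$ and
\[
\kappa(z)=\frac{\omega(z)^{1/(2m)-1}}{2m\sin\{\pi/(2m)\}},\qquad \sigma^2(z)=\Bigl(1-\frac1{2m}\Bigr)\kappa(z).
\]
We call $z\in(0,1)$ a Lebesgue point of $\phi$ if $t^{-1}\int_{z-t}^{z+t}|\phi-\phi(z)|^2\to0$ as $t\downarrow0$. Almost every $z$ is one when $\phi\in L_2$.

The first proposition belongs to equivalent kernel theory \cite{Sil,Nyc,EL}. We prove it because $\omega$ is only measurable here.

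\begin{proposition}\label{prop:K}
Under Assumption~\ref{A1}, the following hold as $h\to0$.

(i) Uniformly in $z,z'$, we have $|K(z,z')|\le Ch^{-1}(1+|z-z'|/h)^{-2}$, $c\le\sigma_h(z)\le C$ and $|A(z)|\le C$. Moreover, $A\to G$ in $L_2$.

(ii) At a Lebesgue point $z$ of $\omega$, $hK(z,z)\to\kappa(z)$ and $\sigma_h^2(z)\to\sigma^2(z)$.

(iii) At a Lebesgue point $z$ of $g_0^{(m)}$, $(W_\lambda g_0)(z)=o(h^m)$.
\end{proposition}

The estimator will be compared with the maximizer of the population criterion
\[
\mathcal L(f)=E\{\ell(Y;f(U))-\ell(Y;f_0(U))\}-\frac\lambda2J(g,g).
\]
Let $C_\ell$ be the essential supremum of $E\{\sup_{a\in\mathcal I}|\ell'''(Y;a)|\,|\,U\}$.

\begin{proposition}\label{prop:pop}
Under Assumption~\ref{A1} and for small $h$, $\mathcal L$ has a unique maximizer $f_\lambda=(\theta_\lambda,g_\lambda)$ in a small fixed sup-norm neighborhood of $f_0$. It satisfies
\[
|\theta_\lambda-\theta_0|+\|g_\lambda-g_0\|_{L_2}=o(h^m),\qquad\|f_\lambda-f_0\|_{\sup}=o(h^{m-1/2}),
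\]
and, uniformly in $z$,
\begin{align}
\theta_\lambda-\theta_0&=\{\Omega+o(1)\}^{-1}\lambda J(g_0,A)+o(h^{2m}),\label{biasth}\\
g_\lambda(z)-g_0(z)&=-(W_\lambda g_0)(z)-A(z)^T(\theta_\lambda-\theta_0)+C_\ell\,o(h^{2m-1}).\label{biasg}
\end{align}
\end{proposition}

\subsection{Joint Bahadur representation}

Define
\begin{equation}\label{beta}
\beta=\Omega^{-1}E\Bigl[\Bigl\{\tfrac12\sigma^2(Z)\,\ell_3-\kappa(Z)\,\epsilon w_0\Bigr\}\tX\Bigr].
\end{equation}

\begin{theorem}[Joint Bahadur representation]\label{thm:JBR}
In case (I) or (II), the criterion \eqref{crit} has a unique maximizer with probability tending to one. There is a deterministic sequence $\beta_n\to\beta$ such that, for every $z_0\in[0,1]$,
\begin{align}
\hth&=\theta_\lambda+\frac{\beta_n}{nh}+\Omega^{-1}P_n(\epsilon\tX)+o_P(n^{-1/2}),\label{JBR1}\\
\hg(z_0)&=g_\lambda(z_0)+P_n\{\epsilon K_{z_0}(Z)\}+o_P((nh)^{-1/2}).\label{JBR2}
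\end{align}
\end{theorem}

\section{Joint limit distribution}\label{sec:limit}

The two sums in Theorem~\ref{thm:JBR} are uncorrelated for every $n$, because $E(\epsilon^2\tX|Z)=0$. Asymptotic independence thus has nothing to do with the smoothness of $G$, which affects only the centering. This leads to our main result.

\begin{theorem}[Joint limit distribution]\label{thm:main}
Let $m\ge1$, and suppose that (I) or (II) holds. With $\beta_n$ as in Theorem~\ref{thm:JBR}, for every $z_0\in[0,1]$,
\begin{equation}\label{main}
\begin{pmatrix}\sqrt n\,\{\hth-\theta_\lambda-\beta_n/(nh)\}\\[3pt]
\sqrt{nh}\,\{\hg(z_0)-g_\lambda(z_0)\}/\sigma_h(z_0)\end{pmatrix}
\dto\mathrm N\left(0,\begin{pmatrix}\Omega^{-1}&0\\0&1\end{pmatrix}\right).
\end{equation}
The term $\beta_n/(nh)$ may be omitted if $nh^2\to\infty$. The pair $(\theta_\lambda,g_\lambda)$ may be replaced by $(\theta_0,g_0)$ if $nh^{2m}=O(1)$.
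\end{theorem}

We next discuss two consequences. The first describes the estimator at and below the threshold $h\asymp n^{-1/2}$.

\begin{corollary}\label{cor:thr}
Suppose that (II) holds and $nh^2\to\gamma<\infty$. If $\gamma>0$, then
\[
\sqrt n(\hth-\theta_0)\dto\mathrm N(\gamma^{-1/2}\beta,\Omega^{-1}).
\]
If $\gamma=0$, then $nh(\hth-\theta_0)\to\beta$ in probability.
\end{corollary}

The second concerns the bandwidth of optimal order. It uses the condition $G\in B^{1/2}_{2,\infty}$, that is,
\begin{equation}\label{besov}
\int|G(z+t)-G(z)|^2\,dz=O(t)\qquad(t\downarrow0),
\end{equation}
where the integral is over $[0,1-t]$, or over the circle in the periodic case.

\begin{corollary}[Optimal smoothing]\label{cor:opt}
Let Assumption~\ref{A1} hold, with $m\ge1$ and $h\asymp n^{-1/(2m+1)}$. Let $z_0$ be a Lebesgue point of $\omega$ and of $g_0^{(m)}$. Then
\begin{equation}\label{opt}
\begin{pmatrix}\sqrt n\,(\hth-\theta_\lambda)\\[3pt]\sqrt{nh}\,\{\hg(z_0)-g_0(z_0)\}\end{pmatrix}
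\dto\mathrm N\left(0,\begin{pmatrix}\Omega^{-1}&0\\0&\sigma^2(z_0)\end{pmatrix}\right).
\end{equation}
If \eqref{besov} holds, then $\theta_\lambda$ may be replaced by $\theta_0$. Conversely, consider least squares with a fixed joint law of the covariates and the error. If \eqref{besov} fails, then for some $g_0\in H^m$ the sequence $\sqrt n(\hth-\theta_0)$ is not bounded in probability.
\end{corollary}

The smoothness condition of \cite{CS} amounts to $G\in H^s$ for some $s>1/2$, and so forces $G$ to be continuous. Condition \eqref{besov} allows jumps. Corollary~\ref{cor:opt} also removes the pointwise bias at almost every $z_0$, without the summability condition that \cite{CS} place on the Fourier coefficients of $g_0$.

\begin{remark}
Theorem~\ref{thm:main} contains Theorem 3.1 of \cite{CS}. Their hypotheses imply (I). They also include $n^{1/2}h^{m(1+b)}\to0$ and $\sum_\nu V(G_j,h_\nu)^2\gamma_\nu^b<\infty$ for some $b\in(1/(2m),1]$, where $(\gamma_\nu,h_\nu)$ is the eigensystem of $J$ relative to $V$. Hence
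\[
\lambda J(A_j,A_j)=\sum_\nu V(G_j,h_\nu)^2\frac{\lambda\gamma_\nu}{(1+\lambda\gamma_\nu)^2}=O(\lambda^b),
\]
and \eqref{biasth} gives $\theta_\lambda-\theta_0=O(h^{m(1+b)})=o(n^{-1/2})$. Their rate condition implies $C_\ell h^{2m-1}=o(n^{-1/2})$. So \eqref{biasg} turns $g_\lambda(z_0)$ into their center $g_0(z_0)-(W_\lambda g_0)(z_0)$.
\end{remark}

\begin{remark}
The condition $nh\to\infty$ cannot be dropped in general. Take least squares with $m=1$ and bounded $Y$. Truncating $g$ to the range of the values $Y_i-X_i^T\hth$ can only increase \eqref{crit}, so $\hg$ stays in that range. If $nh=O(1)$ and $\hth$ is consistent, the last coordinate in \eqref{main} is bounded by a constant with probability tending to one. It therefore cannot have a standard normal limit.
\end{remark}

\begin{remark}
The likelihood ratio limits in \cite{CS} involve the constant $c_0=\lim V(K_{z_0},K_{z_0})/K(z_0,z_0)$, which is left to numerical approximation in their logistic example. By Proposition~\ref{prop:K}(ii), $c_0=1-1/(2m)$ at every Lebesgue point of $\omega$, whatever the model and the design.
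\end{remark}

\section{Examples}\label{sec:ex}

In each example we assume that $\Omega$ is positive definite. The other parts of Assumptions~\ref{A1} and~\ref{A2} follow directly from the form of $\ell$.

\begin{example}[Partial smoothing spline]\label{ex:ls}
Let $Y=f_0(U)+\epsilon$, where $\epsilon$ is standard normal and independent of $U$, and let $\ell=-(y-a)^2/2$. Then $\beta=0$. In this model the term $\beta_n/(nh)$ may be omitted from \eqref{main} throughout the range $nh\to\infty$; see Section~\ref{app:rest}.
\end{example}

\begin{example}[Gamma and Poisson regression]
The criteria are $\ell=\alpha a-ye^a$, with known shape $\alpha$, and $\ell=ya-e^a$. In both, $E(\ell_3|U)$ and $E(\epsilon w_0|U)$ are constant multiples of $I(U)$. Since $E\{I(U)\tX|Z\}=0$, we get $\beta=0$. The shift may thus be omitted whenever $nh^2$ is bounded away from zero.
\end{example}

\begin{example}[Logistic regression]
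Let $\ell=ya-\log(1+e^a)$ and $\varphi(a)=e^a/(1+e^a)$. Then $E(\epsilon w_0|U)=0$ and $\ell_3=I(U)\{2\varphi(f_0(U))-1\}$. Write $f_0(U)=\theta_0^T\tX+b(Z)$ with $b=\theta_0^TG+g_0$. Since $E\{I(U)\tX|Z\}=0$,
\[
\theta_0^T\Omega\beta=E\Bigl[\sigma^2(Z)I(U)\bigl\{\varphi(\theta_0^T\tX+b(Z))-\varphi(b(Z))\bigr\}\theta_0^T\tX\Bigr].
\]
This is strictly positive when $\theta_0\ne0$, because $\varphi$ is strictly increasing and $\theta_0^T\Omega\theta_0>0$. Hence, in every such model and within the range $nh\to\infty$, the shift can be omitted from \eqref{main} if and only if $nh^2\to\infty$. When $nh^2\to0$, the estimator $\hth$ is not root-$n$ consistent. The shift points away from zero, like the inflation of logistic coefficients in high dimensions \cite{SurC}.
\end{example}

\section{Future work}\label{sec:fut}

Two questions remain open for $nh^2\not\to\infty$. The first is whether Assumption~\ref{A2} can be removed. Its part (b) is not needed if $nh\ge n^a$ for some $a>0$ (Remark~\ref{rem:poly}), but we have neither a proof nor a counterexample under Assumption~\ref{A1} alone. The second concerns $\beta_n$, of which we identify only the limit. Confidence sets for $\theta_0$ with $nh^2\to0$ would in general require further terms. Data-driven choices of $\lambda$ are also not covered here.

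\appendix
\section{Appendix}

Throughout, $N=nh$ and $n$ is large. The constants $c,C,C_q$ depend on the model, but not on $n$, $h$ or the interval considered. Vector-valued functions are treated coordinatewise. We use the inequalities of Rosenthal and Burkholder \cite[Chapter 2]{HH}. We also use the Efron--Stein inequality \cite{ES}: a symmetric statistic $\Xi$ of $n$ i.i.d.\ observations satisfies $\operatorname{Var}\Xi\le\frac n2E(\Xi-\Xi')^2$, where $\Xi'$ is computed after one observation is replaced by an independent copy.

\subsection{A localization lemma}

Define $s_0$ by $h\le2^{-s_0}<2h$. A \emph{cell} of level $s\in\{0,\dots,s_0\}$ is an interval $Q=[j2^{-s},(j+1)2^{-s})\subset[0,1]$, the last one being closed. Its \emph{size} is $k=2^{s_0-s}$, so that $|Q|\asymp kh$ and $\lambda|Q|^{-2m}\le1$. Cells of size one are \emph{base cells}, and $Q(z)$ is the base cell containing $z$. For two cells of the same level, $d(Q,Q')$ is the distance between their indices $j$, taken cyclically in the periodic case. For numbers $x_Q$ indexed by the base cells, put
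\[
\cA_Q(x)=\sum_{Q'}\{1+d(Q,Q')\}^{-2}x_{Q'}.
\]

For a function $v$ and a signed measure $\xi$, with $\xi(v)=\int v\,d\xi$, define
\[
\|v\|_Q^2=|Q|^{-1}\int_Qv^2+|Q|^{2m-1}\int_Q(v^{(m)})^2,\qquad|\xi|_Q=\sup_{\|v\|_Q\le1}|Q|^{-1}|\xi(v1_Q)|.
\]
By rescaling the Sobolev inequalities on $[0,1]$, for $j<m$ and $Q'\subset Q$,
\begin{equation}\label{sob}
|Q|^j\sup_Q|v^{(j)}|+\Bigl(|Q|\int_Q(v')^2\Bigr)^{1/2}+\|v\|_{Q'}\le C\|v\|_Q,\qquad\|uv\|_Q\le C\|u\|_Q\|v\|_Q.
\end{equation}

We study solutions $u\in H^m$ of
\begin{equation}\label{eq}
\lambda J(u,v)+\int uv\,d\mu=\xi(v)\qquad\text{for all }v\in H^m,
\end{equation}
where $\mu\ge0$ is a finite measure. Fix $c_*>0$. A cell $Q$ is \emph{coercive} for $\mu$ if
\[
\lambda\int_Q(v^{(m)})^2+\int_Qv^2\,d\mu\ge c_*\lambda|Q|^{1-2m}\|v\|_Q^2\qquad\text{for all }v\in H^m.
\]

Let $M\ge1$ be an integer. For a base cell $Q$, let $Q^s$ be the cell of level $s$ containing it, and let $\cN_s(Q)$ be the set of cells of level $s$ within distance $2M$ of $Q^s$. Put $\Phi_{-1}=0$ and
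\[
\rho_{Q'}=\lambda|Q'|^{-2m}\|u\|_{Q'},\qquad\Phi_s^2=\sum_{d(Q',Q^s)\le M}\rho_{Q'}^2,\qquad\eta_s^2=\sum_{Q'\in\cN_s(Q)}|\xi|_{Q'}^2.
\]
The parent of a cell in $\cN_s(Q)$ is within distance $M$ of $Q^{s-1}$. So by \eqref{sob} there is $C_1\ge1$, depending only on $m$, such that
\begin{equation}\label{parent}
\sum_{Q'\in\cN_s(Q)}\rho_{Q'}^2\le C_1\Phi_{s-1}^2\qquad(s\ge1).
\end{equation}

\begin{lemma}\label{lem:loc}
There are $M$ and $C$, depending only on $m$ and $c_*$, such that every solution of \eqref{eq} has the following properties.

(i) If all cells of $\cN_s(Q)$ are coercive, then $\Phi_s\le2^{-2m-1}\Phi_{s-1}+C\eta_s$.

(ii) If they are coercive for every $s$, then $\|u\|_Q\le C\cA_Q(|\xi|)$.
\end{lemma}

\begin{proof}
Let $\mathcal B_r$ be the set of cells of level $s$ within distance $r$ of $Q^s$, and put $e_r=\sum_{Q'\in\mathcal B_r}\rho_{Q'}^2$. For $r<2M$, choose a smooth $\chi$ with values in $[0,1]$ that equals one on the cells of $\mathcal B_r$ and vanishes outside those of $\mathcal B_{r+1}$, with $|\chi^{(j)}|\le C2^{sj}$ for $j\le m$. Take $v=\chi u$ in \eqref{eq}. Outside $\mathcal B_r$, discard the nonnegative term $\int\chi u^2d\mu$ and bound the penalty term by \eqref{sob}. This gives
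\begin{equation}\label{cacc}
\lambda|Q^s|^{-1-2m}\sum_{Q'\in\mathcal B_r}\Bigl\{\lambda\int_{Q'}(u^{(m)})^2+\int_{Q'}u^2d\mu\Bigr\}\le C(e_{r+1}-e_r)+C\eta_se_{r+1}^{1/2}.
\end{equation}
By coercivity the left side is at least $c_*e_r$. Young's inequality then gives $e_r\le C_2(e_{r+1}-e_r)+C_2\eta_s^2$, with $C_2$ independent of $M$.

For $s=0$ we have $e_{r+1}=e_r$, and (i) follows. For $s\ge1$, put $\vartheta=C_2/(1+C_2)$. Then $e_r\le\vartheta e_{r+1}+\eta_s^2$, and by \eqref{parent},
\[
\Phi_s^2=e_M\le\vartheta^Me_{2M}+C\eta_s^2\le C_1\vartheta^M\Phi_{s-1}^2+C\eta_s^2.
\]
Choosing $M$ with $C_1\vartheta^M\le4^{-2m-1}$ proves (i).

For (ii), iterate (i) to get $\|u\|_Q\le C\sum_s2^{s-s_0}\eta_s$. At the level of size $k$, \eqref{sob} gives $\eta_s\le Ck^{-1}\sum|\xi|_{Q'}$, the sum being over base cells with $d(Q,Q')\le(2M+1)k$. Summing $k^{-2}$ over the dyadic $k\ge d(Q,Q')/(2M+1)$ gives the claim.
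\end{proof}

Coercivity is verified three times below: in Section~\ref{app:pop} and in Lemmas~\ref{lem:apriori} and~\ref{lem:A}. The constants obtained there do not depend on $M$. We let $c_*$ be the smallest of them, and then fix $M$ by Lemma~\ref{lem:loc}.

\subsection{Proofs of Propositions \ref{prop:K} and \ref{prop:pop}}\label{app:pop}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Since $\omega\ge c$, every cell is coercive for $d\mu=\omega\,dz$. The kernel $K_z$ solves \eqref{eq} with $\xi$ the unit mass at $z$. Lemma~\ref{lem:loc}(ii) therefore gives, for base cells $Q$,
\begin{equation}\label{Kloc}
\|K_z\|_Q\le Ch^{-1}\{1+d(Q,Q(z))\}^{-2}.
\end{equation}
This implies the upper bounds for $K$, for $\sigma_h$ and for $A(z)=V(G,K_z)$.

A bump $v$ of width $h$ with $v(z)=1$ has $\|v\|_1^2\le Ch$. Hence $K(z,z)=\|K_z\|_1^2\ge c/h$. By \eqref{sob} and \eqref{Kloc}, $|K_z(t)-K_z(z)|\le Ch^{-3/2}|t-z|^{1/2}$ on $Q(z)$. So $K_z\ge c/(2h)$ on an interval of length of order $h$, which bounds $\sigma_h$ from below.

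The function $A_j$ attains
\begin{equation}\label{Kfun}
\mathcal K_j(\lambda)=\min_{v\in H^m}\{V(G_j-v,G_j-v)+\lambda J(v,v)\}.
\end{equation}
This minimum tends to zero because $H^m$ is dense in $L_2$. Thus $A\to G$ in $L_2$, and (i) is proved.

For (ii), put $k_h(x)=hK(z,z+hx)$. For $v\in C_c^\infty(\mathbb R)$ and small $h$,
\[
\int k_h^{(m)}v^{(m)}+\int\omega(z+hx)k_h(x)v(x)\,dx=v(0).
\]
By \eqref{Kloc}, $k_h$ is bounded in $H^m$ on compact sets and is dominated by $C(1+|x|)^{-2}$. Also $\omega(z+h\,\cdot)\to\omega(z)$ locally in $L_2$. Every locally uniform subsequential limit $k$ is thus an integrable solution of $(-1)^mk^{(2m)}+\omega(z)k=\delta_0$. Its Fourier transform is $\{\omega(z)+t^{2m}\}^{-1}$, so the limit is unique. Consequently
\[
hK(z,z)\to\frac1{2\pi}\int\frac{dt}{\omega(z)+t^{2m}}=\kappa(z),\qquad
\sigma_h^2(z)\to\frac1{2\pi}\int\frac{\omega(z)\,dt}{\{\omega(z)+t^{2m}\}^2}=\sigma^2(z).
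\]

For (iii), write
\[
(W_\lambda g_0)(z)=\lambda J(g_0,K_z)=\lambda\int\{g_0^{(m)}-g_0^{(m)}(z)\}K_z^{(m)}+\lambda g_0^{(m)}(z)\bigl[K_z^{(m-1)}\bigr]_0^1.
\]
The last term is $O(h^{m+2})$ by \eqref{Kloc}. By Cauchy--Schwarz on each base cell, the first is at most $Ch^m\cA_{Q(z)}(x)$, where $x_Q^2=h^{-1}\int_Q|g_0^{(m)}-g_0^{(m)}(z)|^2$. At a Lebesgue point, $x_Q^2\le C\{1+d(Q,Q(z))\}$, and $x_Q\to0$ when this distance stays bounded. Dominated convergence gives (iii).
\end{proof}

From now on we put $D=X-A(Z)$, which is bounded. The definition of $A$ reads
\begin{equation}\label{Aeq}
P\{w_0Dv(Z)\}=\lambda J(A,v)\qquad(v\in H^m).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pop}]
For $\Delta=(t,v)$, let $\|\Delta\|^2=P(w_0\Delta^2)+\lambda J(v,v)$. We have $P(w_0\Delta^2)=t^T\Omega t+V(v+G^Tt,v+G^Tt)$. Hence $|t|+\|v\|_1\le C\|\Delta\|$, and Proposition~\ref{prop:K}(i) gives $\|\Delta\|_{\sup}\le Ch^{-1/2}\|\Delta\|$.

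For any $\psi\in C_c^\infty(0,1)$, integration by parts gives
\[
\lambda|J(g_0,v)|\le\{h^m\|g_0^{(m)}-\psi\|_{L_2}+C\lambda\|\psi^{(m)}\|_{L_2}\}\|v\|_1.
\]
So $\lambda|J(g_0,v)|\le o(h^m)\|v\|_1$. On the ball $\|\Delta\|\le h^m$, Taylor's formula now yields
\[
\mathcal L(f_0+\Delta)-\mathcal L(f_0)\le-\tfrac13\|\Delta\|^2+o(h^m)\|\Delta\|.
\]
The maximum of $\mathcal L$ on this ball is thus attained at an interior point $f_\lambda=f_0+\Delta$ with $\|\Delta\|=o(h^m)$. It is the unique maximizer on a small sup-norm neighborhood of $f_0$, where $\mathcal L$ is strictly concave. With $\epsilon_\lambda=\dot\ell(Y;f_\lambda(U))$, it satisfies
\begin{equation}\label{euler}
P(\epsilon_\lambda X)=0,\qquad P\{\epsilon_\lambda\phi(Z)\}=\lambda J(g_\lambda,\phi)\quad(\phi\in H^m).
\end{equation}

We have $E(\epsilon_\lambda|U)=-I(U)\Delta(U)+O(C_\ell\Delta(U)^2)$. Insert this into $P(\epsilon_\lambda D)=-\lambda J(g_\lambda,A)$ and use \eqref{Aeq} to get
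\[
P(w_0DX^T)\,t=\lambda J(g_0,A)+o(h^{2m}).
\]
Since $P(w_0DX^T)\to\Omega$, this is \eqref{biasth}. Taking $\phi=K_z$ in \eqref{euler} and using $|K_z|\le C/h$ gives \eqref{biasg}.
\end{proof}

\subsection{Local bounds for the profile estimator}

Let $\tau_h=\|f_\lambda-f_0\|_{\sup}$, which tends to zero, and let $\Theta_n=\{\theta:|\theta-\theta_\lambda|\le N^{-1/2}\}$.

For a function $\phi$ of $T$, define the signed measure $\nu_\phi(v)=(P_n-P)\{\phi\,v(Z)\}$. Integration by parts and \eqref{sob} give
\[
|Q|\,|\nu_\phi|_Q\le C|\nu_\phi(1_Q)|+C\Bigl\{|Q|^{-1}\int_Q\nu_\phi(1_{Q\cap[0,t]})^2\,dt\Bigr\}^{1/2}.
\]
Since $n|Q|\ge1$, the inequalities of Rosenthal and Minkowski imply, for $q\ge2$,
\begin{equation}\label{mom}
E|\nu_\phi|_Q^2\le\frac{C\,E\{\phi^21_Q(Z)\}}{n|Q|^2},\qquad
E|\nu_\phi|_Q^q\le\frac{C_q\operatorname{ess\,sup}E(|\phi|^q|Z)}{(n|Q|)^{q/2}}.
\end{equation}

Choose $\delta>0$ so that the closed $2\delta$-neighborhood of the range of $f_0$ lies in $\mathcal I$, and put
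\[
\uw=\min\Bigl\{L,\inf_{|a-f_0(U)|\le2\delta}|\ddot\ell(Y;a)|\Bigr\}.
\]
We have $\uw\ge w_0-2\delta F-F^2/L$. So we can fix $\delta$ small and $L$ large such that $E(\uw|U)\ge c$.

Let $\zeta_Q$ be the sum of $|\nu_\phi|_Q$ over $\phi\in\{\epsilon_\lambda,F,\uw,w_0,w_0D_1,\dots,w_0D_p\}$. For a small constant $\varepsilon_0$, chosen after $M$, we say that
\begin{itemize}
\item a cell $Q$ is \emph{good} if $\zeta_Q\le\varepsilon_0$;
\item a base cell $Q$ is \emph{regular} if all cells of $\cN_0(Q),\dots,\cN_{s_0}(Q)$ are good;
\item a cell is \emph{anchored} if more than half of its base cells are regular.
\end{itemize}
On a good cell, $P_n(F1_Q)\le C|Q|$. Using $\|v^2\|_Q\le C\|v\|_Q^2$, we also get
\begin{equation}\label{good}
|Q|^{2m}\int_Q(v^{(m)})^2+P_n(\uw\,v^21_Q)\ge c|Q|\,\|v\|_Q^2.
\end{equation}
This remains true if one observation is left out of $P_n$, since $\uw\le L$ and $n|Q|\ge N\to\infty$.

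For a base cell $Q$, put
\[
\bar\zeta_Q=N^{-1/2}+\sum_{s=0}^{s_0}2^{s-s_0}\sum_{Q'\in\cN_s(Q)}\zeta_{Q'}.
\]
By \eqref{mom}, $E\bar\zeta_Q^q\le C_qN^{-q/2}$, for $q=2$ in case (I) and for all $q$ in case (II).

\begin{lemma}\label{lem:apriori}
Suppose that some base cell is regular. Then $\ell_{n,\lambda}(\theta,\cdot)$ has a maximizer for each $\theta\in\Theta_n$. For any maximizer $\hg_\theta=g_\lambda+u_\theta$, write $\dot\ell_\theta=\dot\ell(Y;X^T\theta+\hg_\theta(Z))$.

(i) On a regular base cell $Q$, we have $\|u_\theta\|_Q\le C\bar\zeta_Q$ and $|u_\theta|\le\delta$.

(ii) If a cell $Q$ of size $k$ contains a regular base cell, then $\|u_\theta\|_Q\le Ck^{2m}$ and $P_n\{(F+|\dot\ell_\theta|)1_Q\}\le C|Q|k^{2m}$.
\end{lemma}

\begin{proof}
Let $a_\theta=X^T\theta+g_\lambda(Z)$, which is within $\delta$ of $f_0(U)$. For $u\in H^m$, put
\[
w=-\int_0^1\ddot\ell(Y;a_\theta+tu(Z))\,dt\ge0,\qquad\int v\,d\mu=P_n(wv).
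\]
By \eqref{euler}, the derivative of $\ell_{n,\lambda}(\theta,\cdot)$ at $g_\lambda+u$ in the direction $v$ is $\xi_\theta(v)-\lambda J(u,v)-\int uv\,d\mu$, where
\[
\xi_\theta(v)=\nu_{\epsilon_\lambda}(v)+P_n[\{\dot\ell(Y;a_\theta)-\epsilon_\lambda\}v].
\]
On a good cell, $|\xi_\theta|_Q\le C(\zeta_Q+N^{-1/2})$.

We claim that a good cell with $\rho_Q\le C_1^{1/2}$ is coercive for $\mu$. On such a cell $|u|\le C|Q|^{2m}/\lambda$. Hence
\[
w\ge\uw\min(1,\delta/|u|)\ge c\lambda|Q|^{-2m}\uw,
\]
and the claim follows on multiplying \eqref{good} by $c\lambda|Q|^{-2m}$.

The cell $[0,1]$ is good. So on the sphere $\rho_{[0,1]}=1$, the derivative in the direction $u$ is at most $(|\xi_\theta|_{[0,1]}-c_*)\|u\|_{[0,1]}$, which is negative. By concavity and weak compactness, maximizers exist, and all of them have $\Phi_0<1$. Each solves \eqref{eq} with $\xi=\xi_\theta$.

Now fix a regular base cell, and suppose that $\Phi_{s-1}\le1$. By \eqref{parent} and the claim, all cells of $\cN_s$ are coercive. Lemma~\ref{lem:loc}(i) gives $\Phi_s\le\frac12+C(\varepsilon_0+N^{-1/2})$, which is at most one for small $\varepsilon_0$. By induction, Lemma~\ref{lem:loc}(i) applies at every level. Iterating it gives $\|u_\theta\|_Q\le C\bar\zeta_Q\le C(\varepsilon_0+N^{-1/2})$, and (i) follows.

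The bound $\Phi_s\le1$ gives the first part of (ii). Together with \eqref{cacc} for $r=0$, it also gives $P_n(wu_\theta^21_Q)\le C|Q|k^{2m}$. Since $w\le F$ when $|u_\theta|\le\delta$, we have
\[
|\dot\ell_\theta|\le F+w|u_\theta|\le CF+wu_\theta^2/\delta.
\]
This proves the second part.
\end{proof}

In case (I), let $\cE$ be the event that all cells are good. In case (II), let it be the event that $[0,1]$ is anchored. On $\cE$, for a base cell $Q$, let $k_Q$ be the smallest size $2^{s_0-s}$ such that all cells of $\cN_0(Q),\dots,\cN_s(Q)$ are anchored. Put
\[
\Gamma_Q=k_Q^{4m}1\{k_Q>1\}\ \text{ on }\cE,\qquad\Gamma_Q=0\ \text{ off }\cE.
\]
Apply Lemma~\ref{lem:apriori}(ii) to the cell of size $k_Q$ containing $Q$. On $\cE$, for all $\theta\in\Theta_n$ and all base cells, we obtain
\begin{equation}\label{irr}
\begin{gathered}
h^{-1}P_n\{(F+|\dot\ell_\theta|)1_Q\}\le C(1+\Gamma_Q),\\
1+\|u_\theta\|_Q\le C\Gamma_Q\quad\text{if $Q$ is not regular}.
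\end{gathered}
\end{equation}

\begin{lemma}\label{lem:prob}
In case (I), $\Pr(\cE)\to1$, all $\Gamma_Q$ vanish, and $\max_Q\bar\zeta_Q=o_P(1)$. In case (II), $\Pr(\cE^c)=O(n^{-q})$ and $\max_QE\Gamma_Q^q=O(N^{-q'})$ for all $q,q'>0$.
\end{lemma}

\begin{proof}
By \eqref{mom}, the sum of $E\zeta_Q^2$ over the cells of all levels is at most $C/(nh^2)$. This proves the statements for case (I).

In case (II), it suffices to show that every cell $Q$ of size $k$ satisfies, for all $q$,
\begin{equation}\label{anch}
\Pr(Q\text{ is not anchored})\le C_q(Nk)^{-q}.
\end{equation}
Indeed, this bounds $\Pr(\cE^c)$, and summing over levels gives $\Pr(\cE,\,k_Q>k)\le C_q(Nk)^{-q}$ for every base cell and every dyadic $k$.

By \eqref{mom}, a cell of size $k'$ fails to be good with probability at most $C_q(Nk')^{-q}$, for all $q$. If $k\le N^4$, a union bound over the base cells of $Q$ proves \eqref{anch}.

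Suppose that $k>N^4$. Call a cell \emph{small} if its size is at most $k^{1/8}$. By a union bound, outside an event of probability $C_qk(Nk^{1/8})^{-q}$, all cells that are not small and enter the definition of regularity for base cells of $Q$ are good. Let $\Sigma$ be the number of base cells of $Q$ whose regularity is prevented by a small cell. Then $E\Sigma\le Ck/N\le k/4$.

Whether a cell is good depends only on the observations that fall in it. Replacing one observation therefore changes $\Sigma$ by at most $Ck^{1/8}$. It leaves $\Sigma$ unchanged unless the old or the new value of $Z$ lies in a fixed set $Q^+$ of length at most $C|Q|$. So the Doob martingale differences of $\Sigma$ are bounded by $Ck^{1/8}\{1_{Q^+}(Z_i)+\Pr(Z\in Q^+)\}$. Burkholder's inequality gives
\[
(E|\Sigma-E\Sigma|^q)^{1/q}\le C_qk^{1/8}(Nk)^{1/2}\le C_qk^{3/4}.
\]
Hence $\Pr(\Sigma\ge k/2)\le C_qk^{-q/4}$. Since $Nk\le k^{5/4}$ and $q$ is arbitrary, \eqref{anch} follows.
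\end{proof}

We will also evaluate such quantities at a design point. If $\Xi_Q\ge0$ are symmetric functions of the sample, indexed by the base cells, then exchangeability and Cauchy--Schwarz give
\begin{equation}\label{exch}
E\,\Xi_{Q(Z_1)}=\sum_QE\{P_n(1_Q)\,\Xi_Q\}\le C\max_Q(E\,\Xi_Q^2)^{1/2}.
\end{equation}

\begin{remark}\label{rem:poly}
If $nh\ge n^a$ with $a>0$, then in case (II) all cells are good with probability $1-O(n^{-q})$. We may take this event as $\cE$, and then all $\Gamma_Q$ vanish. Assumption~\ref{A2}(b) is used below only when some $\Gamma_Q$ is nonzero.
\end{remark}

\subsection{Stability of the profile score}

Consider a second sample, whose quantities carry primes. It is either the original sample or, in case (II), the original sample with $T_1$ replaced by an independent copy $T_1'$. Let $P_n^*$ be $n^{-1}$ times the sum over the observations common to both samples.

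On $\cE\cap\cE'$, fit the first sample at $\theta\in\Theta_n$ and the second at $\theta'\in\Theta_n$. For a common observation, let $w^*\ge0$ be the average of $-\ddot\ell(Y;\cdot)$ over the segment joining its two fitted values. Define $\hA\in(H^m)^p$ by
\begin{equation}\label{Ahat}
\lambda J(\hA,v)+P_n^*(w^*\hA v)=P_n^*(w^*Xv)\qquad(v\in H^m).
\end{equation}

\begin{lemma}\label{lem:A}
On $\cE$, the maximizer $\hg_\theta$ is unique. On $\cE\cap\cE'$, equation \eqref{Ahat} has a unique solution, and for every base cell $Q$,
\[
\sup_Q|\hA-A|\le\Lambda_Q+\Lambda_Q'+CF_1/N,\qquad\Lambda_Q=C\cA_Q(\tau_h+\bar\zeta+\Gamma).
\]
The term $CF_1/N$ is absent if the two samples coincide.
\end{lemma}

\begin{proof}
Define $\mu^*$ by $\int v\,d\mu^*=P_n^*(w^*v)$. We first show that a cell $Q$ of size $k$ that is anchored in both samples is coercive for $\mu^*$. It contains a base cell $Q_0$ that is regular in both, and $w^*\ge\uw$ on $Q_0$ by Lemma~\ref{lem:apriori}(i). By \eqref{good},
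\[
\lambda\int_Q(v^{(m)})^2+\int_Qv^2d\mu^*\ge ch\|v\|_{Q_0}^2.
\]
Taylor's formula from a point of $Q_0$ gives
\[
\|v\|_Q^2\le Ck^{2m-2}\|v\|_{Q_0}^2+C|Q|^{2m-1}\int_Q(v^{(m)})^2.
\]
Multiplying by $\lambda|Q|^{1-2m}\asymp hk^{1-2m}$ proves coercivity.

In particular $[0,1]$ is coercive, so \eqref{Ahat} is uniquely solvable. The difference of two maximizers, for the same sample and the same $\theta$, solves \eqref{eq} with $\xi=0$ and a measure of this form. Hence it vanishes.

By \eqref{Aeq}, each coordinate of $\hA-A$ solves \eqref{eq} with $\mu^*$ and the corresponding coordinate of
\[
\xi^*(v)=P_n^*(w^*Dv)-P(w_0Dv).
\]
On a base cell $Q$ that is regular in both samples, $|w^*-w_0|\le CF(\tau_h+\bar\zeta_Q+\bar\zeta_Q')$. Therefore
\[
|\xi^*|_Q\le C(\tau_h+\bar\zeta_Q+\bar\zeta'_Q+F_1/N),
\]
where the last term accounts for the omitted observation. On other cells we use Assumption~\ref{A2}(b) and the monotonicity of $\dot\ell$, which give
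\begin{equation}\label{wstar}
w^*\le C(F+|\dot\ell_\theta|+|\dot\ell'_{\theta'}|).
\end{equation}
By \eqref{irr}, $|\xi^*|_Q\le C(\Gamma_Q+\Gamma_Q')$ on every remaining base cell. If $k_Q=k_Q'=1$, the assertion now follows from Lemma~\ref{lem:loc}(ii).

Otherwise let $k=\max(k_Q,k_Q')=2^{s_0-s}>1$. The cells of $\cN_0(Q),\dots,\cN_s(Q)$ are anchored in both samples, hence coercive. By \eqref{wstar} and Lemma~\ref{lem:apriori}(ii), $\eta_{s-j}\le C(2^jk)^{2m}$ for $0\le j\le s$. Lemma~\ref{lem:loc}(i) gives
\[
\Phi_s\le C\sum_j2^{-(2m+1)j}(2^jk)^{2m}\le Ck^{2m}.
\]
Thus $\sup_Q|\hA-A|\le Ck^{4m}\le C(\Gamma_Q+\Gamma_Q')$.
\end{proof}

On $\cE$, the profile score is $\Psi_n(\theta)=P_n(\dot\ell_\theta X)$. In case (II), put $\bar\Psi_n(\theta)=E\{\Psi_n(\theta)1_\cE\}$. By Lemma~\ref{lem:apriori}(ii) for the cell $[0,1]$, we have $|\Psi_n|\le Cn^{2m}$ on $\cE$.

\begin{lemma}\label{lem:score}
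(i) On $\cE$, for $\theta,\theta'\in\Theta_n$,
\[
\Psi_n(\theta')-\Psi_n(\theta)=-\Omega_n(\theta,\theta')(\theta'-\theta).
\]
Here $1_\cE\sup_{\theta,\theta'}|\Omega_n-\Omega|$ tends to zero, in probability in case (I) and in $L_1$ in case (II).

(ii) In case (II), for every deterministic sequence $\theta_n\in\Theta_n$,
\[
\Psi_n(\theta_n)1_\cE-\bar\Psi_n(\theta_n)=P_n(\epsilon\tX)+o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
(i) Let the two samples coincide. Subtracting the two first-order conditions gives $\hg_{\theta'}-\hg_\theta=-\hA^T(\theta'-\theta)$. So the identity holds with $\Omega_n=P_n\{w^*X(X-\hA)^T\}$.

For $Q=Q(Z_i)$, Lemma~\ref{lem:apriori}(i), \eqref{irr} and \eqref{wstar} give
\begin{equation}\label{point}
|w_i^*-w_{0,i}|+|\dot\ell_{\theta,i}-\epsilon_i|\le CF_i(\tau_h+\bar\zeta_Q)+CN\Gamma_Q.
\end{equation}
In case (I), the right side is $F_i\,o_P(1)$ uniformly in $i$, and $\max_Q\Lambda_Q=o_P(1)$. In case (II), both the right side and $\Lambda_{Q(Z_i)}$ tend to zero in every $L_q$, by Lemma~\ref{lem:prob} and \eqref{exch}. By Lemma~\ref{lem:A}, $\Omega_n-P_n(w_0XD^T)$ therefore tends to zero in the stated sense. Finally, $P_n(w_0XD^T)\to\Omega$ in $L_2$.

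(ii) Replace $T_1$ by $T_1'$, and take $\theta=\theta'=\theta_n$. Let $\dot\ell_1$ and $\dot\ell_1'$ be the fitted scores of $T_1$ and $T_1'$ in their own samples. On $\cE\cap\cE'$, the difference $y=\hg'_\theta-\hg_\theta$ satisfies
\[
\lambda J(y,v)+P_n^*(w^*yv)=n^{-1}\{\dot\ell_1'v(Z_1')-\dot\ell_1v(Z_1)\}.
\]
Take $v=\hA$ here and $v=y$ in \eqref{Ahat}. This gives the exact identity
\[
n(\Psi_n'-\Psi_n)=\dot\ell_1'\{X_1'-\hA(Z_1')\}-\dot\ell_1\{X_1-\hA(Z_1)\}.
\]

By \eqref{point}, $\dot\ell_1-\epsilon_1\to0$ in every $L_q$ on $\cE$. The same is true of $\hA(Z_1)-G(Z_1)$ on $\cE\cap\cE'$. To see this, use Lemma~\ref{lem:A}, applying \eqref{exch} to $\Lambda$ and the independence of $Z_1$ from the second sample to $\Lambda'$, and recall that $A\to G$ boundedly in $L_2$. By symmetry, the primed term behaves in the same way.

Let $\Xi=\Psi_n(\theta_n)1_\cE-P_n(\epsilon\tX)$. We have shown that $n(\Xi'-\Xi)\to0$ in $L_2$ on $\cE\cap\cE'$. The complement has probability $O(n^{-q})$ for every $q$, and on it $n|\Xi'-\Xi|\le C(n^{2m+1}+F_1+F_1')$. Hence $n^2E|\Xi'-\Xi|^2\to0$. By the Efron--Stein inequality, each coordinate of $\Xi$ has variance $o(n^{-1})$. Since $E\Xi=\bar\Psi_n(\theta_n)$, this proves (ii).
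\end{proof}

\subsection{Proof of Theorem \ref{thm:JBR}}

We work on $\cE$. All sums over $Q$ are over base cells.

\medskip\noindent\emph{Step 1: the functional part.}
The function $S(z)=P_n\{\epsilon K_z(Z)\}$ solves \eqref{eq} with $d\mu=\omega\,dz$ and $\xi=\nu_\epsilon$. Hence $\|S\|_Q\le C\cA_Q(|\nu_\epsilon|)$, which in case (II) is $O(N^{-1/2})$ in every $L_q$. The difference $u_\theta-S$ solves \eqref{eq} with the same measure and with
\[
\xi(v)=\nu_{\epsilon_\lambda-\epsilon}(v)+P_n\{(\dot\ell_\theta-\epsilon_\lambda)v\}+V(u_\theta,v).
\]
On a regular cell,
\[
\dot\ell_\theta-\epsilon_\lambda=-w_0u_\theta+O\bigl(F\{|\theta-\theta_\lambda|+\bar\zeta_Q(\bar\zeta_Q+\tau_h)\}\bigr).
\]
Moreover, $V(u_\theta,v)-P_n(w_0u_\theta v)=-\nu_{w_0}(u_\theta v)$, and this functional of $v$ has norm at most $C\bar\zeta_Q^2$ on such a cell. On the other cells we use \eqref{irr}. Lemma~\ref{lem:loc}(ii) then gives, for all $\theta\in\Theta_n$,
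\begin{equation}\label{lin}
\|u_\theta-S\|_Q\le C|\theta-\theta_\lambda|+R_Q,\qquad R_Q=C\cA_Q\bigl(|\nu_{\epsilon_\lambda-\epsilon}|+\bar\zeta^2+\tau_h\bar\zeta+\Gamma\bigr).
\end{equation}
Since $|\epsilon_\lambda-\epsilon|\le\tau_hF$, we have $R_Q=o(N^{-1/2})$ uniformly in $Q$. This holds in $L_1$ in case (I) and in every $L_q$ in case (II).

\medskip\noindent\emph{Step 2: the score at $\theta_\lambda$.}
Write $u=u_{\theta_\lambda}$, $w_\lambda=-\ddot\ell(Y;f_\lambda(U))$ and $r=\dot\ell_{\theta_\lambda}-\epsilon_\lambda+w_\lambda u$. The first-order condition gives $P_n(\dot\ell_{\theta_\lambda}A)=\lambda J(g_\lambda+u,A)$. Combining it with \eqref{Aeq} and \eqref{euler}, we obtain
\begin{equation}\label{four}
\Psi_n(\theta_\lambda)=(P_n-P)(\epsilon_\lambda D)+P_n\{(w_0-w_\lambda)Du\}-\nu_{w_0D}(u)+P_n(rD).
\end{equation}

The first term is $P_n(\epsilon\tX)+o_P(n^{-1/2})$, since $\epsilon_\lambda D\to\epsilon\tX$ in $L_2$. By Lemmas~\ref{lem:apriori} and~\ref{lem:prob} and by \eqref{irr}, $P_n(Fu^2)=O_P(N^{-1})$. The second term is thus at most
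\[
C[P_n\{F(f_\lambda-f_0)^2\}]^{1/2}\{P_n(Fu^2)\}^{1/2}=o_P(h^mN^{-1/2})=o_P(n^{-1/2}).
\]
The third is at most $C\sum_Qh\zeta_Q\|u\|_Q=O_P(N^{-1})$. In the fourth, $|r|\le Fu^2$ on regular cells, and the other cells contribute at most $C\sum_Qh\Gamma_Q^2=o_P(N^{-1})$. Therefore
\begin{equation}\label{rough}
\Psi_n(\theta_\lambda)=P_n(\epsilon\tX)+o_P(n^{-1/2})+O_P(N^{-1}).
\end{equation}

\medskip\noindent\emph{Step 3: the constant $\beta$.}
In case (II) we evaluate the last two terms of \eqref{four}. By \eqref{lin}, \eqref{mom} and Cauchy--Schwarz,
\[
\nu_{w_0D}(u)-\nu_{w_0\tX}(S)=\nu_{w_0D}(u-S)+\nu_{w_0(G-A)}(S)=o_P(N^{-1}).
\]
Since $E(w_0\tX|Z)=0$,
\[
\nu_{w_0\tX}(S)=n^{-2}\sum_{i,j}w_{0,i}\tX_i\,\epsilon_jK(Z_i,Z_j).
\]
A term with $i\ne j$ has mean zero given $T_i$, and also given $T_j$. So the off-diagonal part has second moment at most $Cn^{-2}EK(Z_1,Z_2)^2\le C/(n^2h)=o(N^{-2})$. By Proposition~\ref{prop:K} and dominated convergence, the diagonal part is
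\[
N^{-1}[E\{\kappa(Z)\epsilon w_0\tX\}+o_P(1)].
\]

If $Z_1$ lies in a regular cell $Q$, then $r_1=\frac12\ell'''(Y_1;a^*)u(Z_1)^2$ for some $a^*\in\mathcal I$ with $|a^*-f_0(U_1)|\le\tau_h+C\bar\zeta_Q$. On this event the three variables
\[
\ell'''(Y_1;a^*)-\ell_{3,1},\qquad A(Z_1)-G(Z_1),\qquad N^{1/2}(u-S)(Z_1)
\]
tend to zero in every $L_q$. For the first this follows from continuity and the envelope $F$, and for the last from \eqref{lin} and \eqref{exch}. Also $N^{1/2}S(Z_1)$ is bounded in every $L_q$, and the probability that $Q(Z_1)$ is not regular tends to zero. H\"older's inequality and the bound of Step 2 for the other cells give
\[
P_n(rD)=\tfrac12P_n(\ell_3\tX S^2)+o_P(N^{-1}).
\]
Here $P_n$ may be replaced by $P$, because the difference is at most $C\sum_Qh|\nu_{\ell_3\tX}|_Q\|S\|_Q^2=O_P(N^{-3/2})$.

Put $\mathcal M(z,z')=E\{\ell_3\tX K(z,Z)K(z',Z)\}$. Then
\[
P(\ell_3\tX S^2)=n^{-2}\sum_{i,j}\epsilon_i\epsilon_j\mathcal M(Z_i,Z_j).
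\]
By Proposition~\ref{prop:K}(i), $|\mathcal M|\le C/h$ and $\int|\mathcal M(z,z')|\,dz'\le C$. So the off-diagonal part again has second moment $O(1/(n^2h))$. The diagonal part is $N^{-1}P_n\{\epsilon^2h\mathcal M(Z,Z)\}$, and
\[
E\{\epsilon^2h\mathcal M(Z,Z)\}=E\{\sigma_h^2(Z)\ell_3\tX\}\to E\{\sigma^2(Z)\ell_3\tX\}.
\]
In view of \eqref{beta}, we have proved that
\begin{equation}\label{fine}
\Psi_n(\theta_\lambda)=P_n(\epsilon\tX)+\Omega\beta/N+o_P(n^{-1/2}+N^{-1}).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{rough}, $\Psi_n(\theta_\lambda)=o_P(N^{-1/2})$. By Lemma~\ref{lem:score}(i), with probability tending to one $\Psi_n$ is continuous and injective on $\Theta_n$, and $\Psi_n(\theta)^T(\theta-\theta_\lambda)<0$ on the boundary. Brouwer's theorem then gives an interior zero $\hth$. By concavity, $(\hth,\hg_{\hth})$ maximizes \eqref{crit}. It is the only maximizer, since the set of maximizers is convex, $\Psi_n$ is injective and $\hg_\theta$ is unique. Moreover,
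\begin{equation}\label{thexp}
\hth-\theta_\lambda=\{\Omega+o_P(1)\}^{-1}\Psi_n(\theta_\lambda)=o_P(N^{-1/2}).
\end{equation}
Now \eqref{lin} gives \eqref{JBR2}. In case (I) we have $N^{-1}=o(n^{-1/2})$, so \eqref{rough} and \eqref{thexp} give \eqref{JBR1} with $\beta_n=\beta$.

In case (II), taking expectations in Lemma~\ref{lem:score}(i) gives
\[
\bar\Psi_n(\theta')-\bar\Psi_n(\theta)=-\{\Omega+o(1)\}(\theta'-\theta)
\]
uniformly on $\Theta_n$. Lemma~\ref{lem:score}(ii) and \eqref{rough} give $\bar\Psi_n(\theta_\lambda)=o(N^{-1/2})$. By the argument above, $\bar\Psi_n$ has a zero $\theta_n\in\Theta_n$, and this zero is deterministic. Both parts of Lemma~\ref{lem:score} now yield
\[
\hth-\theta_n=\{\Omega+o_P(1)\}^{-1}\Psi_n(\theta_n)=\Omega^{-1}P_n(\epsilon\tX)+o_P(n^{-1/2}).
\]
Comparison with \eqref{fine} and \eqref{thexp} shows that $\theta_n=\theta_\lambda+\beta/N+o(N^{-1})+o(n^{-1/2})$. Absorbing the deterministic $o(N^{-1})$ term into $\beta_n/N$ proves \eqref{JBR1}. \qed

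\subsection{Proofs for Sections \ref{sec:limit} and \ref{sec:ex}}\label{app:rest}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:thr}]
The vector
\[
\Upsilon=\epsilon\bigl(\tX^T\Omega^{-1},\ h^{1/2}K_{z_0}(Z)/\sigma_h(z_0)\bigr)^T
\]
has mean zero, and its covariance is exactly the matrix in \eqref{main}. By Proposition~\ref{prop:K}(i), $n^{-1}E|\Upsilon|^4$ is $O(1/(nh^2))$ in case (I) and $O(1/(nh))$ in case (II). Lyapunov's theorem and Theorem~\ref{thm:JBR} give \eqref{main}.

On the scale $n^{-1/2}$ the shift equals $\beta_n/\sqrt{nh^2}$, which tends to zero if $nh^2\to\infty$. If $nh^{2m}=O(1)$, Proposition~\ref{prop:pop} shows that $\sqrt n\,|\theta_\lambda-\theta_0|$ and $\sqrt{nh}\,\|g_\lambda-g_0\|_{\sup}$ tend to zero. This applies in particular when $nh^2=O(1)$, and Corollary~\ref{cor:thr} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
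Here $nh^2\to\infty$ and $\sqrt{nh}\asymp h^{-m}$. By \eqref{biasg} and Proposition~\ref{prop:K}(iii), $g_\lambda(z_0)-g_0(z_0)=o(h^m)$. So \eqref{opt} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:K}(ii).

By \eqref{biasth}, $\sqrt n(\theta_\lambda-\theta_0)$ is $o(1)$, respectively $O(1)$, if and only if the same is true of
\begin{equation}\label{pair}
h^{m-1/2}\int g_0^{(m)}A^{(m)}.
\end{equation}
We use two classical facts. The functional $\mathcal K_j(t^{2m})^{1/2}$ of \eqref{Kfun} is equivalent to the $m$th $L_2$ modulus of smoothness of $G_j$ at $t$ \cite[Chapter 6, Theorem 2.4]{DL}. By Marchaud's inequality \cite[Chapter 2, Theorem 8.1]{DL}, that modulus is $O(t^{1/2})$ if and only if the first modulus is. Thus \eqref{besov} is equivalent to $\mathcal K_j(t^{2m})=O(t)$ for all $j$.

If \eqref{besov} holds, then $\lambda J(A_j,A_j)=O(h)$, so $h^{m-1/2}A^{(m)}$ is bounded in $L_2$. Its integral against any $\psi\in C_c^\infty(0,1)$ is $O(h^{m-1/2})$, by integration by parts. It therefore tends weakly to zero, and \eqref{pair} is $o(1)$.

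For least squares, $G$, $\omega$ and $A$ do not depend on $g_0$. Suppose that $\sqrt n(\hth-\theta_0)=O_P(1)$ for every $g_0\in H^m$. Then \eqref{pair} is bounded for every $g_0$. The uniform boundedness principle gives $\lambda J(A_j,A_j)=O(h)$. (In the periodic case it is applied in the space of functions of mean zero.)

Let $\lambda_i=h_i^{2m}$ be the smoothing parameter at $n=2^i$. Using the minimizer for $\lambda_{i+1}$ as a competitor in \eqref{Kfun} gives $\mathcal K_j(\lambda_i)\le\mathcal K_j(\lambda_{i+1})+Ch_i$. Since $h_i\asymp2^{-i/(2m+1)}$ and $\mathcal K_j(0+)=0$, summation gives $\mathcal K_j(\lambda_i)=O(h_i)$. By monotonicity, $\mathcal K_j(t^{2m})=O(t)$, which is \eqref{besov}.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex:ls}]
By passing to subsequences we may assume that $nh^2=O(1)$. Then $\theta_\lambda-\theta_0=o(n^{-1/2})$, so $\theta_0\in\Theta_n$. Take both samples equal in \eqref{Ahat}. Since $w^*=1$, the function $\hA$ depends only on the design, and the first-order conditions give
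\[
\Psi_n(\theta_0)=P_n\{\epsilon(X-\hA)\}+\lambda J(g_0,\hA).
\]
By Lemma~\ref{lem:A} and \eqref{exch}, $P_n|\hA-G|^2=o_P(1)$. Conditioning on the design shows that the first term is $P_n(\epsilon\tX)+o_P(n^{-1/2})$. Also $\lambda J(\hA_j,\hA_j)=P_n\{(X_j-\hA_j)\hA_j\}=o_P(1)$, so the second term is $o_P(h^m)=o_P(n^{-1/2})$. Lemma~\ref{lem:score}(i) now gives $\hth-\theta_0=\Omega^{-1}P_n(\epsilon\tX)+o_P(n^{-1/2})$.
\end{proof}

\end{document}
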